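\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovl}{\overline}
\newcommand{\hooksymp}{\overset{s}\hookrightarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{int}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Stabilized embeddings of integral ellipsoids]{A short proof of the stabilized embedding theorem for integral ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

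\begin{abstract}
Cristofaro-Gardiner, Hind and Siegel determined when one stabilized integral ellipsoid embeds into another, provided that the eccentricities have opposite parity and the target is not a ball. This note gives a short, self-contained proof of their theorem, and of its companion for polydiscs. The obstruction comes from a single closed holomorphic sphere, whose area is estimated with an explicit plurisubharmonic function. No punctured curves or capacities appear. The embedding comes from a four-dimensional immersion, which one Hamiltonian shear makes injective after taking the product with the whole plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}

Write $D(s)\subset\C$ for the closed round disc of area $s$ centered at the origin. We consider the {\bf polydiscs} $P(a,b):=D(a)\times D(b)$ and the {\bf ellipsoids}
\[
E(a_1,\dots,a_n):=\Big\{z\in\C^n \;:\; \sum_i \frac{\pi|z_i|^2}{a_i}\le 1\Big\}.
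\]
For $\kappa>0$, the notation $\kappa\cdot X$ means that all areas in $X$ are multiplied by $\kappa$. For $a,b\ge1$, the {\bf stabilized embedding functions} are
\begin{align*}
c^N_{b,ell}(a)&:=\inf\{\kappa \;:\; E(1,a)\times\C^N\hooksymp \kappa\cdot E(1,b)\times\C^N\},\\
c^N_{b,poly}(a)&:=\inf\{\kappa \;:\; E(1,a)\times\C^N\hooksymp \kappa\cdot P(1,b)\times\C^N\}.
\end{align*}
A symplectic embedding of a closed set is understood to be defined on a neighborhood of it. By scaling, this convention does not affect the infima.

Our purpose is to give a simpler proof of the main theorem of Cristofaro-Gardiner, Hind and Siegel.

\begin{theorem}[{\cite[Thm.~1.1]{CGHS}}]\label{thm:ell}
Let $b\ge2$ and $a\ge b+1$ be integers with $a-b$ odd. For every $N\ge1$,
\[ c^N_{b,ell}(a)=\frac{2a}{a+b-1}. \]
\end{theorem}

Their result for polydiscs takes only a few more lines.

\begin{theorem}[{\cite{CGHS}}]\label{thm:poly}
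Let $b\ge1$ be real and let $a\ge 2b-1$ be an odd integer. For every $N\ge1$,
\[ c^N_{b,poly}(a)=\frac{2a}{a+2b-1}. \]
\end{theorem}

\subsection{Earlier work and remarks}

\subsubsection{The obstruction}
In \cite{CGHS} the lower bounds are read off from Siegel's higher capacities \cite{Sie1}, whose definition assumes the expected properties of symplectic field theory (SFT). McDuff and Siegel \cite{MS2} made the bounds unconditional by defining and computing substitutes for these capacities. Their work uses SFT compactness, cobordism maps in embedded contact homology, and obstruction bundle gluing. They later showed that a suitable singular rational curve in a closed four-manifold obstructs stabilized embeddings \cite{MS3}. That proof passes through planes with a negative end on the ellipsoid, in the tradition of Hind and Kerman \cite{HK}, and it assumes that the stabilized target is semipositive. See also the sketch in \cite[Lecture~2]{Sie2}, where stabilization is handled with a product complex structure, as it is here.

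Our Proposition~\ref{prop:obs} is an instance of the McDuff--Siegel principle, but we prove it in the way Gromov proved nonsqueezing \cite{Gro}. We make the almost complex structure standard on the embedded ellipsoid, find a closed sphere through its center, and estimate the area. The sphere satisfies a local tangency constraint. Such constraints, and the way they pass to limits, are due to Cieliebak and Mohnke \cite[\S6--7]{CM}; see also \cite{MS1}. What replaces the punctured curves is the estimate of Lemma~\ref{lem:area}. It is a weighted Lelong inequality, of a kind familiar in complex geometry (see \cite[Ch.~III]{Dem}, and \cite{Ev} for weighted Seshadri constants and ellipsoids).

To compactify the target we use the classical degeneration of a rational normal scroll to a cone. Obtaining embeddings from toric degenerations is a known technique \cite{Kav,WN}, and in our case it can be done with a formula.

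\subsubsection{The construction}
The upper bound in \cite{CGHS} comes from a refinement of Hind's six-dimensional multiple folding \cite{Hin}. This embeds $E(a,1,S)$ for each finite $S$, and a theorem of Pelayo and V\~u Ng\d{o}c \cite{PV} is then used to reach $S=\infty$. We embed into the same region as \cite[Cor.~3.4]{CGHS}. We also keep Guth's idea of lifting one band of an immersed punctured torus over another \cite[\S3]{Gu}, and Hind's idea of storing the thick part of the ellipsoid in the room needed for a lift.

The simplification is Lemma~\ref{lem:shear}, a nonlinear version of a trick of Polterovich described in \cite[\S2]{Gu}. It reduces the construction to four dimensions and treats the whole factor $\C$ at once, so that neither \cite{Hin} nor \cite{PV} is needed.

\subsection*{Structure of the note}
In \S\ref{sec:tools} we prove the two lemmas just mentioned and list the textbook facts that we quote. The construction, the obstruction and the proofs of the theorems are in \S\ref{sec:opt}. In \S\ref{sec:discuss} we comment on the hypotheses.

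\section{Two lemmas}\label{sec:tools}

\subsection{From immersions to stabilized embeddings}

\begin{lemma}\label{lem:shear}
Let $\iota:X\to Y$ be a symplectic immersion between manifolds of the same dimension. Suppose that $f:X\to\R$ has a complete Hamiltonian flow $\phi_t$, and that
\begin{equation}\label{eq:sep}
|f(q)-f(q')|\ge1\quad\text{whenever $q\ne q'$ and $\iota(q)=\iota(q')$.}
\end{equation}
Then $X\times\C\hooksymp Y\times\C$.
\end{lemma}

\begin{proof}
The cotangent lift of a diffeomorphism $\R\to(0,1)$ identifies $\C$ with the strip $(0,1)\times\R$, with coordinates $(s,t)$. Apply the time one flow of the Hamiltonian $tf(q)$ on $X\times\R^2$, and then apply $\iota\times\mathrm{id}$. This gives a symplectic immersion
\[
X\times(0,1)\times\R\to Y\times\R^2,\qquad (q,s,t)\mapsto\big(\iota(\phi_t(q)),\,s\pm f(q),\,t\big),
\]
with the sign depending on conventions. If $(q,s,t)$ and $(q',s',t')$ have the same image, then $t=t'$ and $|f(q)-f(q')|=|s-s'|<1$. The flow preserves $f$, so \eqref{eq:sep} gives $\phi_t(q)=\phi_t(q')$. Hence $q=q'$ and $s=s'$.
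\end{proof}

\subsection{The area of a curve through an ellipsoid}

We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Thus $dd^c(\pi|z|^2)$ is the standard symplectic form on $\C^n$, and $dd^c\log|\zeta|^2$ is the unit mass at $0\in\C$.

\begin{lemma}\label{lem:area}
Let $(V^{2n},\omega)$ be a symplectic manifold with a tame almost complex structure $J$. Let $\varphi$ be a symplectic and $J$-holomorphic embedding of a neighborhood of $E(a_1,\dots,a_n)$ into $V$. Suppose that $u:\CP^1\to V$ is a nonconstant $J$-holomorphic sphere with $u(0)=\varphi(0)$, and that the $i$th coordinate of $\varphi^{-1}\circ u$ vanishes to order at least $m_i$ at $0$. Then
\[ \int u^*\omega\ \ge\ \min_i a_im_i. \]
\end{lemma}

\begin{proof}
For $w\in[0,\infty)^n$ with $\sum w_i/a_i\ge1$, consider the plurisubharmonic function
\[
\Psi_w(z)=\sum_{i\,:\,w_i>0} w_i\Big(1+\log\frac{\pi|z_i|^2}{w_i}\Big).
\]
Since $1+\log x\le x$, we have $\Psi_w(z)\le\pi|z|^2$, with equality if $w_i=\pi|z_i|^2$ for all $i$. So the upper semicontinuous regularization $\Psi$ of $\sup_w\Psi_w$ is plurisubharmonic, and equals $\pi|z|^2$ outside the ellipsoid. It is finite away from the origin. Since $w_i(1-\log w_i)\le1$ and $\sum w_i/a_i\ge1$, we also have
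\begin{equation}\label{eq:pole}
\Psi(z)\le n+\max_i\, a_i\log(\pi|z_i|^2)\qquad\text{when all $\pi|z_i|^2<1$.}
\end{equation}

Extend $g=(\Psi-\pi|z|^2)\circ\varphi^{-1}\circ u$ by zero to an integrable function on $\CP^1$. Then $u^*\omega+dd^cg$ equals $dd^c(\Psi\circ\varphi^{-1}\circ u)$ where $u$ is near the ellipsoid, and equals $u^*\omega$ where $u$ is outside it. It is therefore a nonnegative measure, and its total mass is $\int u^*\omega$. By \eqref{eq:pole}, near $\zeta=0$ we have $\Psi(\varphi^{-1}(u(\zeta)))\le(\min_i a_im_i)\log|\zeta|^2+O(1)$. So this measure has an atom of mass at least $\min_i a_im_i$ at $0$.
\end{proof}

\subsection{Standard input}\label{sec:input}

Besides basic complex geometry, we use the following facts.

\begin{enumerate}
\item[(M)] Let $D'$ be a smooth closed disc with an area form of total area $s'$. Any area preserving embedding $D(s)\to\Int D'$ extends to an area preserving diffeomorphism $D(s')\to D'$ \cite{Mos,Ban}.
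\item[(G)] Let $J_\nu\to J$ be tame almost complex structures on a closed symplectic manifold. Any sequence of $J_\nu$-holomorphic spheres in a fixed nonzero class, each with one marked point, has a subsequence which Gromov converges to a stable $J$-holomorphic map of genus zero in that class, with one marked point \cite[Ch.~5]{McSa}.
\item[(S)] A nonconstant $J$-holomorphic sphere is a branched cover of a simple one, and the injective points of a simple sphere are dense \cite[\S2.5]{McSa}.
\end{enumerate}

We also use the Sard--Smale argument for simple spheres \cite[Ch.~3]{McSa}. The addition needed for tangency constraints is proved below.

\section{Optimal embeddings}\label{sec:opt}

\subsection{The construction}

\begin{prop}\label{prop:con}
Let $\beta\ge2$ and $a\ge\beta-1$ be real numbers. Put $\lambda=\frac{a}{a+\beta-1}$ and
\[
Z=P(\beta\lambda,2\lambda)\cap E(2\beta\lambda,2\lambda)=\bigcup_{0\le s\le\beta\lambda}D(s)\times D(2\lambda-s/\beta).
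\]
For every $0<r<1$ and every neighborhood $U$ of $Z$, we have $r\cdot E(a,1)\times\C\hooksymp U\times\C$.
\end{prop}

Before the proof, we recall how to trade discs for rectangles, as in \cite{Tra,Sch}. Let $I=[-\frac12,\frac12]$, and for $0\le\alpha\le1$ let $K^\alpha(s)=[-\alpha s,(1-\alpha)s]\times I$.

\begin{lemma}\label{lem:rect}
Given $c,\eps>0$, there are area preserving embeddings $\sigma:D(c)\to\R^2$ and $\sigma':K^\alpha(c)\to\R^2$ such that, for all $0\le s\le c$,
\[ \sigma(D(s))\subset\Int K^\alpha(s+\eps),\qquad \sigma'(K^\alpha(s))\subset D(s+\eps). \]
\end{lemma}

\begin{proof}
Take the rectangles $K^\alpha(k\eps/3)$ for $1\le k\le 3c/\eps+3$. Shrink them slightly and round their corners, so as to get smooth discs, each in the interior of the next. Repeated use of (M) gives an area preserving map taking concentric round discs onto these discs. This is $\sigma$. For $\sigma'$, enlarge the rectangles slightly instead, and take the inverse map.
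\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:con}]
Put $\mu=(\beta-1)\lambda$. The hypotheses give
\[ 2\lambda\ge1,\qquad \mu\ge\lambda,\qquad 1-\mu/a=\lambda. \]
In $\R^4$, with form $dx_1\wedge dy_1+dx_2\wedge dy_2$, consider the {\bf tent}
\[
\Omega=\{-\mu\le x_1\le\lambda,\ \ 0\le x_2\le\tau(x_1),\ \ y_1,y_2\in I\},
\]
where $\tau(x_1)=\min\big(2\lambda-x_1,\ 2\lambda+\frac{x_1}{\beta-1}\big)$. It is the union of the sets $K^{1-1/\beta}(s)\times K^0(2\lambda-s/\beta)$ for $0\le s\le\beta\lambda$. By Lemma~\ref{lem:rect}, a product of two maps $\sigma'$ embeds it into $U$. So from now on we may assume that $U$ is an open neighborhood of $\Omega$.

We will embed $r\cdot E(a,1)$ into a four-manifold $X$ which immerses into $U$ as in Lemma~\ref{lem:shear}.

\step{Step 1: the head and the tail.}
The {\bf head} of $r\cdot E(a,1)$ is the part where $\pi|z_1|^2\le r\mu$, and the {\bf tail} is the rest. Let $\eps=(1-r)\lambda$. Let $\sigma_1$ on $D(r\mu)$ and $\sigma_2$ on $D(r)$ be the maps $\sigma$ of Lemma~\ref{lem:rect} for $\alpha=1$ and $\alpha=0$ respectively. As $r\mu+\eps\le\mu$, the image of $\sigma_1$ lies in the interior of the rectangle $R=[-\mu,0]\times I$.

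We claim that $\sigma_1\times\sigma_2$ takes the head into
\[ \Omega_-:=\Int\Omega\cap\{x_1<0\}. \]
For $0\le s\le r\mu$ we have $r-s/a\le2r\lambda-s/(\beta-1)$, as one checks at the two endpoints. So the image of a point of the head with $\pi|z_1|^2=s$ satisfies $-s<x_1+\eps$ and
\[
0<x_2<r-\frac sa+\eps<2r\lambda+\frac{x_1+\eps}{\beta-1}+\eps\le2\lambda+\frac{x_1}{\beta-1}=\tau(x_1),
\]
as claimed.

On the tail we have $\pi|z_2|^2\le r\lambda$. Fix an open set $Q\supset\sigma_2(D(r\lambda))$ whose closure lies in $\Int K^0(\lambda)=(0,\lambda)\times\Int I$.

\step{Step 2: a punctured torus times $Q$.}
In the $(x_1,y_1)$-plane, let $\gamma=\partial R$, and let $\eta$ be the polygonal arc with successive vertices
\[ (-\mu,0),\quad(\lambda,0),\quad(\lambda,\tfrac12),\quad(0,\tfrac12). \]
It leaves $\gamma$ on the inside, crosses $\gamma$ at the origin, and returns to $\gamma$ from the outside; see Figure~\ref{fig}. Let $\Gamma$ be the abstract graph obtained by attaching $\eta$ to $\gamma$ at its two endpoints only. Let $\Sigma$ be an open thickening of $\Gamma$. This is a punctured torus immersed in the plane, and we give it the induced area form.

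\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\draw[thick] (-2,-.5) rectangle (0,.5);
\draw[white,line width=7pt] (-.1,0)--(.1,0);
\draw[thick,dashed] (-2,0)--(1.2,0)--(1.2,.5)--(0,.5);
\fill (-2,0) circle (.03);
\fill (0,.5) circle (.03);
\node at (-1,.25) {$R$};
\node at (-1,.63) {$\gamma$};
\node at (1.33,.25) {$\eta$};
\node at (-2,-.68) {$-\mu$};
\node at (0,-.68) {$0$};
\node at (1.2,-.68) {$\lambda$};
\end{tikzpicture}
\caption{The graph $\Gamma$. The crossing lies under the ridge of the tent.}\label{fig}
\end{figure}

Choose a smooth function $g\ge0$ with compact support in $(-\lambda,\lambda)$, such that $|g'|\le1$ and $g(0)>\max_{\ovl Q}x_2$. The {\bf lift}
\[
L(x_1,y_1,x_2,y_2)=\big(x_1,\ y_1-g'(x_1)y_2,\ x_2+g(x_1),\ y_2\big)
\]
is a symplectomorphism, equal to the identity near $x_1=-\mu$ and $x_1=\lambda$. Let $\eta_1$ be the first segment of $\eta$. Define a symplectic immersion $\iota:\Sigma\times\R^2\to\R^4$ to be $L$ over the band around $\eta_1$, and the obvious map elsewhere.

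On $\eta_1\times\ovl Q$, the map $L$ preserves $x_1$, and its image satisfies $|y_1|<\frac12$ and $0<x_2<\lambda+g(x_1)\le\tau(x_1)$. As $\tau\ge\lambda$ on $[-\mu,\lambda]$, it follows that $\iota(\Gamma\times\ovl Q)\subset\Omega$. The rest of $\Gamma$ lies on the lines $|y_1|=\frac12$ and $x_1=-\mu,0,\lambda$. So double points of $\iota$ on $\Gamma\times\ovl Q$ could only occur over $x_1=0$, and the choice of $g(0)$ excludes these. A local diffeomorphism which is injective on a compact set is injective near it. Hence, if $\Sigma$ is thin enough, $\iota$ embeds $\Sigma\times Q$ into $U$.

\step{Step 3: unrolling.}
Cut $\Sigma$ along $\gamma$. The result is connected, thanks to $\eta$. It has an {\bf outer edge}, bordering the points just outside $R$, and an {\bf inner edge}. Take copies $\Sigma_0,\Sigma_1,\Sigma_2,\dots$ of the cut surface. Glue $R$ to the outer edge of $\Sigma_0$, and glue the inner edge of each $\Sigma_k$ to the outer edge of $\Sigma_{k+1}$. We obtain a connected surface $S$ of infinite area, immersed in the plane. Put
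\[ X=(S\times Q)\cup\Omega_-\ \subset\ S\times\R^2, \]
where $\Omega_-$ is regarded as lying over $\Int R\subset S$. This is an open set. It has a symplectic immersion $\iota:X\to U$, given by the inclusion over $R$ and by Step 2 over each $\Sigma_k$.

Let $\chi$ be a smooth function from the cut surface to $[0,1]$ which is $0$ near the outer edge and $1$ outside a thin collar of that edge. Define $f:S\to\R$ by
\[ f=0\ \text{ on }R,\qquad f=k+\chi\ \text{ on }\Sigma_k, \]
and pull it back to $X$. Then $f$ is smooth, and $df$ is supported over a disjoint union of compact annuli in $S$. Over these annuli $X$ is a product with $Q$, so the Hamiltonian flow of $f$ is complete.

We check \eqref{eq:sep}. Let $q\ne q'$ have the same image. If neither lies over $\Int R$, then by Step 2 they are two copies of one point of $\Sigma\times Q$, so $f(q)-f(q')$ is a nonzero integer. Otherwise, say $q$ lies over $\Int R$, so that $f(q)=0$. The set $\{f<1\}$ lies over the union of $R$ and the collar in $\Sigma_0$, and there $\iota$ is an inclusion. Hence $f(q')\ge1$. Lemma~\ref{lem:shear} now gives $X\times\C\hooksymp U\times\C$.

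\step{Step 4: inserting the ellipsoid.}
The surface $S$ contains smooth discs of arbitrarily large area with $R$ in their interior: push a finger out of $R$ through $\Sigma_0,\Sigma_1,\dots$ in turn. By (M), $\sigma_1$ therefore extends to an area preserving embedding $D(a)\to S$. The map $\sigma_1\times\sigma_2$ now takes the head into $\Omega_-$ and the tail into $S\times Q$. So it embeds $r\cdot E(a,1)$ into $X$.
\end{proof}

\subsection{The obstruction}

\begin{prop}\label{prop:obs}
Let $M$ be $\CP^1\times\CP^1$ or the one point blowup of $\CP^2$, with any K\"ahler form $\omega$. Let $\Delta$ be an effective anticanonical divisor with $M\setminus\Delta\cong\C^2$. Suppose that $A\in H_2(M)$ has $A\cdot A=a-1\ge0$, and that every point of $M$ lies on a smooth rational curve in the class $A$. If the ellipsoid $E=E(1,a,\dots,a)\subset\C^{N+2}$ embeds symplectically into $(M\setminus\Delta)\times\C^N$, then $\omega(A)\ge a$.
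\end{prop}

\begin{proof}
Assume that $\omega(A)<a$. We will produce a compact one-manifold with exactly one boundary point, which is absurd. Note that $c_1(A)=a+1$, by adjunction.

\step{Step 1: the setup.}
Put $n=N+2$. Since $E$ is compact, we can replace $\C^N$ by a large flat complex torus $T$. Let $V=M\times T$, with its product complex structure $J_0$. Let $\varphi$ be the embedding and let $p=\varphi(0)$. Choose a smooth rational curve $C\subset M$ in the class $A$ through the projection of $p$. We also write $C$ for its copy through $p$.

Choose a $J_0$-holomorphic chart $\varphi_0:(\C^n,0)\to(V,p)$ with unitary differential at $0$, taking $\{z_1=0\}$ into $C\times T$. The linear symplectic group is connected. So there is a smooth path of germs of charts $\varphi_t:(\C^n,0)\to(V,p)$, $0\le t<2$, all with symplectic differential at $0$, such that $\varphi_t=\varphi$ for $t\ge1$. Each $\varphi_t$ carries the standard complex structure to one which is tame near $p$. As tame structures form a bundle with contractible fibers, we can extend $J_0$ to a smooth path of tame structures $J_t$ on $V$ such that:
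\begin{itemize}
\item $J_t=J_0$ on a fixed neighborhood of $\Delta\times T$;
\item $\varphi_t$ is $J_t$-holomorphic on a fixed small ball about $0$;
\item for $t\ge1$, $\varphi$ is $J_t$-holomorphic on a fixed neighborhood of $E$.
\end{itemize}
Let $h_t=z_1\circ\varphi_t^{-1}$. For a $J_t$-holomorphic sphere $v$ with $v(0)=p$, let $\ord(v)\in\{1,2,\dots,\infty\}$ be the order of vanishing of the holomorphic function $h_t\circ v$ at $0$.

Every nonconstant $J_t$-holomorphic sphere $v$ meets $\Delta\times T$, because $\C^2\times T$ is aspherical. Moreover,
\begin{equation}\label{eq:pos}
c_1(v)\ge1.
\end{equation}
Indeed, if $v$ lies in $\Delta\times T$, then it is $J_0$-holomorphic, and $M$ is Fano. If not, then $c_1(v)=v\cdot(\Delta\times T)$ is a nonempty sum of positive local intersection numbers.

\step{Step 2: genericity.}
Let $W$ be a thin open shell surrounding $\varphi(E)$, disjoint from the regions where $J_t$ has been prescribed. A nonconstant sphere through $p$ reaches $\Delta\times T$, so it passes through $W$. Perturb the path generically inside $W$, keeping $J_0$ fixed. We claim that, for each class $B$ and each $k\ge1$, the space
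\[
\big\{(t,v)\;:\;t>0,\ v\text{ is simple and $J_t$-holomorphic},\ [v]=B,\ v(0)=p,\ \ord(v)\ge k\big\},
\]
taken modulo reparametrizations fixing $0$, is then a manifold of dimension
\begin{equation}\label{eq:dim}
(2n+2c_1(B)+1)-2n-2(k-1)-4=2(c_1(B)-k)-1.
\end{equation}

By the Sard--Smale argument, it suffices to show that the $(k-1)$-jet of $\varphi_t^{-1}\circ v$ at $0$ is a submersion on the universal moduli space of simple spheres, at points where $v(0)=p$. Given a jet, realize it by a section $\xi$ of $v^*TV$ which is holomorphic near $0$. Near $0$ the linearized operator $D_v$ is the standard $\bar\partial$. Hence $D_v\xi$ vanishes near $0$, and $D_v$ induces a real Cauchy--Riemann operator on the twisted bundle $v^*TV\otimes\calO(-k\cdot0)$. By (S), $v$ has an injective point in $W$. A nonzero element of the kernel of the adjoint operator cannot vanish on an open set. So, exactly as in \cite[Prop.~3.2.1]{McSa}, variations of $J_t$ supported in $W$ span the cokernel. We can therefore cancel $D_v\xi$ using such a variation together with a section vanishing to order $k$ at $0$. This does not change the jet, and the claim follows.

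For $k=c_1(B)$ the dimension \eqref{eq:dim} is negative, so simple spheres have $\ord\le c_1-1$. Passing to a $d$-fold cover multiplies $c_1$ by $d$, and multiplies $\ord$ by at most $d$. Thus, for $t>0$ and every nonconstant $v$ with $v(0)=p$,
\begin{equation}\label{eq:ord}
\ord(v)\le c_1(v)-d,\qquad\text{where $d\ge1$ is the covering multiplicity of $v$.}
\end{equation}

Now let $\calM$ be the space of pairs $(t,u)$, modulo reparametrizations fixing $0$, where $t\ge0$ and $u$ is a $J_t$-holomorphic sphere in the class $A$ with $u(0)=p$ and $\ord(u)\ge a$. For $t>0$ such spheres are simple by \eqref{eq:ord}, so this part of $\calM$ is a one-manifold by \eqref{eq:dim}. For $t\ge1$ there are no such spheres, since Lemma~\ref{lem:area} with $(m_i)=(a,1,\dots,1)$ would give $\omega(A)\ge a$.

\step{Step 3: $\calM$ is compact.}
By (G), a sequence $(t_\nu,u_\nu)$ in $\calM$ has a subsequence converging to a stable $J_t$-holomorphic map, for some $t\le1$. Let $G$ be the connected component of the preimage of $p$ which contains the marked point. It is either that point alone or a tree of constant components. Let $v_1,\dots,v_l$ be the nonconstant components meeting $G$. Each meets it in just one point, because the domain is a tree, and we take this point to be $0$. Then
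\begin{equation}\label{eq:sum}
\ord(v_1)+\dots+\ord(v_l)\ge a.
\end{equation}
To see this, we may assume that all the orders are finite. Draw a small circle about $0$ in the domain of each $v_i$. For large $\nu$, the corresponding circles in the domain of $u_\nu$ bound a connected region which contains the marked point and is mapped into the chart. On this region $h_{t_\nu}\circ u_\nu$ is holomorphic. By the argument principle it has $\sum\ord(v_i)$ zeros there, and at least $a$ of them are at the marked point.

Suppose that $t>0$, and let $l'$ be the number of other nonconstant components. By \eqref{eq:sum}, \eqref{eq:ord} and \eqref{eq:pos},
\[ a\le\sum_{i=1}^l\big(c_1(v_i)-1\big)\le(a+1)-l'-l. \]
So $l=1$ and $l'=0$.

Suppose that $t=0$. Then all components are constant in the $T$ direction, and we can view them as curves in $M$. Each has nonnegative intersection number with $C$, since $C\cdot C\ge0$. If no $v_i$ covered $C$, we would have $\sum\ord(v_i)\le A\cdot C=a-1$, contrary to \eqref{eq:sum}. So some $v_i$ covers $C$. By area it does so once, and there is no other nonconstant component.

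In both cases there is just one nonconstant component. As there is only one marked point, stability rules out constant components. So the limit lies in $\calM$.

\step{Step 4: the boundary.}
The argument for $t=0$ also shows that the only point of $\calM$ with $t=0$ is given by a parametrization $u$ of $C$. We check that it is regular. Let $\calF$ be the sheaf of holomorphic sections $\xi$ of $u^*TV$ satisfying the linearized constraints, namely $\xi(0)=0$ and $dh_0(\xi)=O(\zeta^a)$. The normal bundle of $C$ in $V$ is $\calO(a-1)\oplus\calO^{N}$, and the constraints twist these summands by $-a$ and $-1$ respectively. So there is an exact sequence
\[ 0\to TC(-1)\to\calF\to\calO(-1)^{N+1}\to0. \]
Hence $H^1(\calF)=0$, and $H^0(\calF)=H^0(TC(-1))$ consists of the infinitesimal reparametrizations. By the implicit function theorem, $\calM$ is a half-open interval near $(0,u)$, with coordinate $t$. Thus $\calM$ is a compact one-manifold with exactly one boundary point.
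\end{proof}

It remains to place the target ellipsoid inside such a surface $M$.

\begin{lemma}\label{lem:scroll}
Let $b\ge2$ be an integer and let $0<r<1$. There is a triple $(M,\omega,\Delta)$ as in Proposition~\ref{prop:obs} such that $r\cdot E(b,1)\hooksymp M\setminus\Delta$. Moreover, $[\omega]$ is the class of a very ample divisor $H$, and the fiber $F$ of a ruling of $M$ satisfies $H\cdot F=1$, while $H\cdot H=b$.
\end{lemma}

\begin{proof}
Let $j=\lceil b/2\rceil$ and $k=b-j\ge1$. The monomials
\begin{equation}\label{eq:mon}
1,\ x,\ \dots,\ x^j,\ w,\ xw,\ \dots,\ x^kw
\end{equation}
are the lattice points of a Delzant trapezoid. They embed the corresponding toric surface $M$ in $\CP^{b+1}$, with the $(x,w)$-plane as an affine chart. This is the Hirzebruch surface of degree $j-k\in\{0,1\}$, ruled by $x$. Its hyperplane class satisfies $H\cdot H=j+k=b$ and $H\cdot F=1$. The form $dx\wedge dw$ has poles of orders $2$ and $2+j-k$ along the two curves $w=\infty$ and $x=\infty$ which make up the complement of the chart. Let $\Delta$ be its polar divisor.

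For real $t$, put $w=x^j+ty$ and $c_l=\binom bl^{1/2}$, and define an embedding $\Phi_t:\C^2\to\C^{b+1}$ by
\[
\Phi_t(x,y)=\big(y,\ c_1x,\ \dots,\ c_jx^j,\ c_{j+1}xw,\ \dots,\ c_bx^kw\big).
\]
Let $\rho_t=\log(1+|\Phi_t|^2)$, so that $\omega_t=dd^c\rho_t$ is the pullback of the Fubini--Study form. For $t\ne0$, the pair $(x,w)$ is a coordinate system on $\C^2$, and the components of $\Phi_t$ together with $1$ form a basis for the span of \eqref{eq:mon}. So $(\C^2,\omega_t)$ is $M\setminus\Delta$, with the restriction of a K\"ahler form on $M$ in the class $H$.

For $t=0$ we have $e^{\rho_0}=(1+|x|^2)^b+|y|^2$. The moment map of $\omega_0$ has components
\[
\mu_2=\frac{\partial\rho_0}{\partial\log|y|^2}=|y|^2e^{-\rho_0},\qquad
\mu_1=\frac{\partial\rho_0}{\partial\log|x|^2}=b(1-\mu_2)\frac{|x|^2}{1+|x|^2}.
\]
These formulas give a bijection from the pairs $(|x|^2,|y|^2)$ onto $\{\mu_1,\mu_2\ge0,\ \mu_1/b+\mu_2<1\}$. So the map which preserves the arguments of the two coordinates and sets $\pi|z_i|^2=\mu_i$ is a symplectomorphism from $(\C^2,\omega_0)$ to $\Int E(b,1)$.

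Finally, the forms $\omega_t=d(d^c\rho_t)$ are symplectic and have primitives depending smoothly on $t$. On a compact set, the flow of Moser's vector field exists for a short time. It embeds $r\cdot E(b,1)$ into $(\C^2,\omega_t)$ for some small $t\ne0$.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Take $\beta=b$ in Proposition~\ref{prop:con}, so that $Z\subset2\lambda\cdot E(b,1)$. Rescaling, letting $r\to1$, and taking the product with $\C^{N-1}$, we get $c^N_{b,ell}(a)\le2\lambda=\frac{2a}{a+b-1}$.

Conversely, suppose that $E(1,a)\times\C^N\hooksymp\kappa\cdot E(1,b)\times\C^N$. Fix $r<1$ and take $(M,\omega,\Delta)$ from Lemma~\ref{lem:scroll}. Then $E(1,a,\dots,a)$ embeds into $(M\setminus\Delta)\times\C^N$, where $M$ carries the form $\frac\kappa r\omega$. By hypothesis $m=\frac{a-b-1}2$ is a nonnegative integer, so the class $A=H+mF$ is very ample. By Bertini's theorem, every point of $M$ lies on a smooth connected curve in this class, and such a curve is rational because $A\cdot F=1$. We have
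\[ A\cdot A=b+2m=a-1,\qquad\omega(A)=b+m=\frac{a+b-1}2. \]
Proposition~\ref{prop:obs} gives $\frac\kappa r\cdot\frac{a+b-1}2\ge a$. Now let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For the upper bound, take $\beta=2b$ in Proposition~\ref{prop:con}, so that $Z\subset2\lambda\cdot P(b,1)$ with $2\lambda=\frac{2a}{a+2b-1}$.

For the lower bound, let $M=\CP^1\times\CP^1$, with factors of areas $b\kappa/r$ and $\kappa/r$. Let $\Delta$ be twice the sum of the two fibers at infinity, so that $\kappa\cdot P(b,1)\hooksymp M\setminus\Delta$. Let $A$ be the class of the graphs of maps of degree $d=\frac{a-1}2$ from the first factor to the second. Such graphs pass through every point, and $A\cdot A=2d=a-1$. If $E(1,a)\times\C^N\hooksymp\kappa\cdot P(1,b)\times\C^N$, then Proposition~\ref{prop:obs} gives $\frac\kappa r(b+d)\ge a$. Again let $r\to1$.
\end{proof}

\section{Discussion}\label{sec:discuss}

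\subsection{The parity}
The construction needs no integrality, and the parity enters only in the choice of $A$. The sections of the ruling of $M$ have self-intersection congruent to $b$ modulo two, and we need one with self-intersection $a-1$. The argument says nothing about the remaining parity, for which \cite{CGHS} has some computer-assisted results.

\subsection{The choice of compactification}
The obvious smooth compactification of $E(1,b)$ is the Hirzebruch surface of degree $b$. Its negative section has Chern number $2-b$, so \eqref{eq:pos} would fail there. Lemma~\ref{lem:scroll} replaces it with a Fano surface. Keeping an anticanonical divisor holomorphic then lets us treat every $N$ at once, whether or not $M\times T$ is semipositive.

\begin{thebibliography}{CGHS}

\bibitem[Ban]{Ban}
A.~Banyaga. Formes-volume sur les vari\'et\'es \`a bord. \emph{Enseign. Math.} {\bf 20} (1974), 127--131.

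\bibitem[CM]{CM}
K.~Cieliebak and K.~Mohnke. Symplectic hypersurfaces and transversality in Gromov--Witten theory. \emph{J. Symplectic Geom.} {\bf 5} (2007), 281--356.

\bibitem[CGHS]{CGHS}
D.~Cristofaro-Gardiner, R.~Hind and K.~Siegel. Higher symplectic capacities and the stabilized embedding problem for integral ellipsoids. arXiv:2102.07895.

\bibitem[Dem]{Dem}
J.-P.~Demailly. \emph{Complex analytic and differential geometry}. Online book, 2012.

\bibitem[Ev]{Ev}
J.~D.~Evans. Weighted Seshadri constants and ellipsoid embeddings. arXiv:2605.27574.

\bibitem[Gro]{Gro}
M.~Gromov. Pseudo holomorphic curves in symplectic manifolds. \emph{Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem[Gu]{Gu}
L.~Guth. Symplectic embeddings of polydisks. \emph{Invent. Math.} {\bf 172} (2008), 477--489.

\bibitem[Hin]{Hin}
R.~Hind. Some optimal embeddings of symplectic ellipsoids. \emph{J. Topol.} {\bf 8} (2015), 871--883.

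\bibitem[HK]{HK}
R.~Hind and E.~Kerman. New obstructions to symplectic embeddings. \emph{Invent. Math.} {\bf 196} (2014), 383--452. Correction, {\bf 214} (2018), 1023--1029.

\bibitem[Kav]{Kav}
K.~Kaveh. Toric degenerations and symplectic geometry of smooth projective varieties. arXiv:1508.00316.

\bibitem[McSa]{McSa}
D.~McDuff and D.~Salamon. \emph{$J$-holomorphic curves and symplectic topology}, second edition. Amer. Math. Soc., 2012.

\bibitem[MS1]{MS1}
D.~McDuff and K.~Siegel. Counting curves with local tangency constraints. arXiv:1906.02394.

\bibitem[MS2]{MS2}
D.~McDuff and K.~Siegel. Symplectic capacities, unperturbed curves, and convex toric domains. arXiv:2111.00515.

\bibitem[MS3]{MS3}
D.~McDuff and K.~Siegel. Ellipsoidal superpotentials and singular curve counts. arXiv:2308.07542.

\bibitem[Mos]{Mos}
J.~Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} {\bf 120} (1965), 286--294.

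\bibitem[PV]{PV}
\'A.~Pelayo and S.~V\~u Ng\d{o}c. Hofer's question on intermediate symplectic capacities. \emph{Proc. London Math. Soc.} {\bf 110} (2015), 787--804.

\bibitem[Sch]{Sch}
F.~Schlenk. \emph{Embedding problems in symplectic geometry}. De Gruyter, 2005.

\bibitem[Sie1]{Sie1}
K.~Siegel. Higher symplectic capacities. arXiv:1902.01490.

\bibitem[Sie2]{Sie2}
K.~Siegel. Lectures on stabilized ellipsoid embeddings. arXiv:2511.12925.

\bibitem[Tra]{Tra}
L.~Traynor. Symplectic packing constructions. \emph{J. Diff. Geom.} {\bf 42} (1995), 411--429.

\bibitem[WN]{WN}
D.~Witt Nystr\"om. Okounkov bodies and the K\"ahler geometry of projective manifolds. arXiv:1510.00510.

\end{thebibliography}

\end{document}
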